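\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\eps}{\varepsilon}

\title{Pure pairs and ordered trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint sets of vertices form a pure pair if all or none of the possible edges between them are present.
Scott, Seymour and Spirkl proved that an $n$-vertex ordered graph that excludes a fixed ordered forest and its complement
as induced subgraphs has a pure pair with both sets of size $n^{1-o(1)}$, and that in sparse graphs only the forest need be excluded.

We give a short proof of both results, quoting only Ramsey's theorem. It shows more: sparsity can be replaced by
the weaker assumption that there are many stable sets of a suitable fixed size.
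\end{abstract}

\section{Introduction}

Graphs are finite and simple; we write $|G|$ for $|V(G)|$, $\overline G$ for the complement of $G$, and $[k]$ for $\{1,\ldots,k\}$.
A set of vertices is {\em stable} if its members are pairwise nonadjacent.
A pair $(Z_1,Z_2)$ of disjoint sets of vertices is {\em anticomplete} if no edge joins $Z_1$ to $Z_2$, and {\em pure} if it is
anticomplete in $G$ or in $\overline G$. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} proved:

\begin{thm}\label{unordered}
Given a forest $F$, there is some $\eps>0$ for which the following holds. If $|G|\ge 2$ and neither $G$ nor $\overline G$ has an induced subgraph
isomorphic to $F$, then $G$ has a pure pair with both sets of size at least $\eps|G|$.
\end{thm}

An {\em ordered graph} comes equipped with a linear order of its vertices, and its complement carries the same order.
A {\em copy} of an ordered graph $T$ in an ordered graph $G$ is an induced subgraph that is isomorphic to $T$ by an order-preserving map;
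if there is none, $G$ is {\em $T$-free}.
A construction of Fox~\cite{fox} shows that \ref{unordered} fails for ordered graphs. Pach and Tomon~\cite{pt1} obtained pairs of size
$\Omega(|G|/\log|G|)$ when the forest is a path ordered from one end to the other. For arbitrary ordered forests,
Scott, Seymour and Spirkl~\cite{pure6} proved the next two theorems.

\begin{thm}\label{sparse}
Given an ordered forest $T$ and $c>0$, there is some $\eps>0$ for which the following holds. If $G$ is a $T$-free ordered graph with
$|G|\ge 2$, then either
\begin{itemize}
\item $G$ has maximum degree at least $\eps|G|$; or
\item $G$ has an anticomplete pair with both sets of size at least $\eps|G|^{1-c}$.
\end{itemize}
\end{thm}

\begin{thm}\label{main}
Given an ordered forest $T$ and $c>0$, there is some $\eps>0$ for which the following holds. If $G$ is a $T$-free and $\overline T$-free
ordered graph with $|G|\ge 2$, then $G$ has a pure pair with both sets of size at least $\eps|G|^{1-c}$.
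\end{thm}

Our purpose is to give a short proof of these. We derive both from a stronger statement, whose hypothesis is better suited to induction:

\begin{thm}\label{count}
Given an ordered forest $T$ and $c>0$, there are an integer $K\ge1$ and $\rho>0$ such that the following holds for all sufficiently large $n$.
If an $n$-vertex $T$-free ordered graph has at least $n^{K-\rho}$ stable sets of size $K$, then it has an anticomplete pair
with both sets of size at least $n^{1-c}$.
\end{thm}

The only earlier proof of \ref{sparse} and \ref{main} that we know is that of~\cite{pure6}. It reduces \ref{main} to \ref{sparse} by theorems of
R\"odl~\cite{rodl} and of R\"odl and Winkler~\cite{rw}, and then works with a sequence of large, pairwise sparse sets, called blocks.
The degrees between blocks are made robust under shrinking, then made nearly equal, and then the blocks are cut down one at a time by a
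greedy covering procedure. Cutting down a block can destroy both sparsity and robustness, and an invariant with six parameters is used to control the damage.

We replace the size and sparsity conditions by one number, the number of stable sets with one vertex in each block.
To keep this number large it is enough that each such set has a fair chance of surviving. So all the blocks can be cut down at once, by a random
colouring, and the analysis is just linearity of expectation. The theorems of R\"odl and of R\"odl and Winkler are not needed, since
every large graph or its complement satisfies the counting hypothesis of \ref{count}.

Several ideas are borrowed. From~\cite{pure6} we take the framework: seek a copy with its vertices in distinct blocks, remove a leaf,
reserve alternate blocks for putting it back, and arrange the covering property that appears in \ref{sample} below.
That paper also applies Ramsey's theorem to the blocks, and uses the fact that a density can drop by a fixed power of $n$ only boundedly often.
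Counting private neighbours of a transversal, and fixing some of its entries when there are too few, occurs in the bipartite setting in~\cite{pure7}.
Fixing vertices and passing to their common non-neighbours is also used to count copies in~\cite{pure9,density4}, and is akin to
dependent random choice~\cite{drc}. Sampling at rate about $1/D$ to isolate one element of a set of size at most $D$ is a standard device (see, for instance,~\cite{vv}).

\section{Reduction to counting stable sets}

The one result that we use without proof is Ramsey's theorem~\cite{ramsey}:

\begin{thm}\label{ramsey}
For all integers $\ell,r,t\ge1$ there is an integer $R\ge t$ such that, however the $\ell$-subsets of $[R]$ are coloured with $r$ colours,
there is a $t$-subset of $[R]$ all of whose $\ell$-subsets have the same colour.
\end{thm}

\noindent{\bf Proof of \ref{sparse} and \ref{main}, assuming \ref{count}.\ \ }
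Take $K,\rho$ from \ref{count}, let $n=|G|$, and suppose first that $n$ is large.

For \ref{sparse}, suppose that $G$ has maximum degree less than $n/(4K)$. If we build a stable $K$-set one vertex at a time, each chosen vertex rules out at most
$1+n/(4K)\le n/(2K)$ vertices. So $G$ has at least $(n/2)^K/K!$ stable $K$-sets.

For \ref{main} we use a double count of Erd\H{o}s~\cite{erdos}. By \ref{ramsey}, there is $R$ such that every $R$-set of vertices includes a $K$-set that is stable in
$G$ or in $\overline G$. Hence one of $G,\overline G$ has at least
$$\frac12\binom nR\Big/\binom{n-K}{R-K}=\frac12\binom nK\Big/\binom RK$$
stable $K$-sets; and both these graphs are $T$-free.

Each of the two counts exceeds $n^{K-\rho}$ for large $n$. So there is $N\ge 4K$, depending only on $T$ and $c$, such that if $n\ge N$ then in each case \ref{count} gives the required pair,
indeed with both sets of size at least $n^{1-c}$. Let $\eps=1/N$. If $2\le n<N$, then $\eps n^{1-c}\le \eps n<1$, so any two vertices give a large enough pure pair;
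and if this pair is not anticomplete then the maximum degree exceeds $\eps n$. This proves \ref{sparse} and \ref{main}.~\bbox

\section{Blockades, and the idea of the proof}

From now on $G$ is an ordered graph with $n$ vertices. Following~\cite{pure6}, a {\em blockade} of {\em length} $k$ is a sequence $(B_1,\ldots,B_k)$ of
subsets of $V(G)$, its {\em blocks}, such that all of $B_i$ precedes all of $B_j$ whenever $i<j$; and a copy of $T$ is {\em rainbow} if its vertices lie in
distinct blocks. A {\em minor} of a blockade is obtained by discarding some blocks and replacing the others by subsets.
A copy that is rainbow for a minor is rainbow for the original blockade.

A {\em stable transversal} of $(B_1,\ldots,B_k)$ is a tuple $x=(x_1,\ldots,x_k)\in B_1\times\cdots\times B_k$ with pairwise nonadjacent entries.
The {\em weight} of the blockade is its number of stable transversals divided by $n^k$. A vertex lies in at most $n^{k-1}$ stable transversals. Thus
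in a blockade of weight $w$ every block has at least $wn$ vertices, and deleting a vertex from a block reduces the weight by at most $1/n$.

Finally, let $(A_0,B_1,A_1,\ldots,B_k,A_k)$ be a blockade of odd length, and let $d>0$. A {\em $d$-rich tuple} for this blockade is a stable transversal
$x$ of $(B_1,\ldots,B_k)$ such that each $x_i$ has at least $d$ private neighbours in each $A_j$. Here a {\em private neighbour} of $x_i$ is a vertex adjacent to $x_i$ and to no
other entry of $x$.

We will show that if $G$ has no large anticomplete pair, then every long blockade of large weight has a rainbow copy of a given ordered tree $T$. There are two lemmas.
The first, \ref{dichotomy}, finds either a minor with many rich tuples, or a minor with far fewer edges between its blocks. The latter cannot keep happening, since
we would reach an anticomplete pair. The second lemma, \ref{sample}, uses rich tuples to shrink the blocks $B_i$ so that any rainbow tree in them can be given a new leaf,
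with any prescribed neighbour and position. Then we apply induction on $|T|$.

\section{Private neighbours}

We need Ramsey's theorem in the following form.

\begin{thm}\label{pad}
For all integers $\ell\ge2$ and $m\ge1$ there is an integer $K\ge \ell$ such that the following holds. Suppose that a $2$-subset $e(J)$ is chosen from each $\ell$-subset $J$ of $[K]$.
Then there is an $m$-subset $I$ of $[K]$ such that for every $2$-subset $P$ of $I$, some $J$ satisfies $e(J)=J\cap I=P$.
\end{thm}
\Proof
Colour each $J$ by the two positions that $e(J)$ occupies when $J$ is listed in increasing order. By \ref{ramsey}, if $K$ is large enough, there is a set $M\subseteq[K]$ of size $\ell(m+1)$
whose $\ell$-subsets all have the same colour. Let $I$ consist of the elements of $M$ in positions $\ell,2\ell,\ldots,m\ell$.
There are at least $\ell-1$ elements of $M\setminus I$ before, between, and after any two elements of $I$. So any $2$-subset $P$ of $I$ can be extended, by elements of $M\setminus I$,
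to an $\ell$-set $J$ in which $P$ occupies the two positions given by the common colour. This proves \ref{pad}.~\bbox

\begin{thm}\label{dichotomy}
For all integers $k,m\ge1$ there are an integer $K\ge 1$ and $\gamma>0$ such that, for all $G$ and all $d,w>0$, every blockade in $G$ of length $K$ and weight at least $w$ has either
\begin{itemize}
\item a minor $(A_0,B_1,A_1,\ldots,B_k,A_k)$ with at least $\gamma wn^k$ $d$-rich tuples; or
\item a minor of length $m$ and weight at least $\gamma w$, with at most $dn$ edges between any two of its blocks.
\end{itemize}
\end{thm}
\Proof
Take $K$ from \ref{pad}, with $\ell=2k+1$. By a {\em triple} we mean $(J,i,j)$, where $J$ is an $\ell$-subset of $[K]$ and $i,j\in J$ are distinct.
Let $\gamma=2^{-t}$, where $t$ is the number of triples.

Let the blockade be $(V_1,\ldots,V_K)$. Call a triple $(J,i,j)$ {\em poor} for a stable transversal $x$ if fewer than $d$ vertices of $V_j$ are adjacent to $x_i$ and
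to no $x_h$ with $h\in J\setminus\{i,j\}$. By the pigeonhole principle, there is a set $\mathcal F$ of at least $\gamma wn^K$ stable transversals that all have the same poor triples.

Suppose that some $J$ occurs in none of these poor triples. Rename the blocks $V_j$ $(j\in J)$, in order, as $A_0,B_1,A_1,\ldots,B_k,A_k$. For each member of $\mathcal F$,
its entries in $B_1,\ldots,B_k$ form a $d$-rich tuple, and each tuple arises from at most $n^{K-k}$ members. So the first outcome holds.

Otherwise, choose a poor triple $(J,i,j)$ for each $J$, put $e(J)=\{i,j\}$, and take $I$ from \ref{pad}.
By the pigeonhole principle again, there is $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F'|\ge\gamma wn^m$, whose members agree in all coordinates outside $I$.
Let $C_i=\{x_i:x\in\mathcal F'\}$ for $i\in I$. The minor $(C_i:i\in I)$ has weight at least $\gamma w$.

Let $i,j\in I$ be distinct. After exchanging $i,j$ if necessary, there is a poor triple $(J,i,j)$ with $J\cap I=\{i,j\}$. Let $x\in\mathcal F'$.
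Every vertex of $C_j$ belongs to a stable transversal that agrees with $x$ outside $I$, and so is adjacent to no $x_h$ with $h\in J\setminus\{i,j\}$.
Since the triple is poor, $x_i$ has fewer than $d$ neighbours in $C_j$. Every vertex of $C_i$ is such an $x_i$, so at most $dn$ edges join $C_i$ to $C_j$, and the second outcome holds.
This proves \ref{dichotomy}.~\bbox

\section{Choosing leaves at random}

\begin{thm}\label{sample}
Let $k\ge 1$ and $d,w>0$, and let $(A_0,B_1,A_1,\ldots,B_k,A_k)$ be a blockade with at least $wn^k$ $d$-rich tuples. Suppose that each vertex of each $B_i$ has at most $D$
neighbours in each $A_j$. Then there are sets $C_i\subseteq B_i$ $(i\in[k])$ such that
\begin{itemize}
\item for all $i,j$, every vertex of $C_i$ has a neighbour in $A_j$ that has no neighbour in $\bigcup_{h\ne i}C_h$; and
\item $(C_1,\ldots,C_k)$ has weight at least $w\,(d/(4kD))^{s}$, where $s=k(k+1)$.
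\end{itemize}
\end{thm}
\Proof
Since a $d$-rich tuple exists, $D\ge1$. Let $q=1/(2kD)$. Independently, let each vertex of $A=A_0\cup\cdots\cup A_k$ receive one of the colours $1,\ldots,k$, each with probability $q$,
or else remain uncoloured, with probability $1-1/(2D)$. Let $C_i$ be the set of vertices in $B_i$ that have a neighbour of colour $i$ in each of $A_0,\ldots,A_k$, and no neighbour of any other colour.
A vertex of colour $i$ has no neighbour in $C_h$ for $h\ne i$, so the first bullet always holds.

Fix a $d$-rich tuple $x$. Its entries have at most $sD$ neighbours in $A$ altogether. For each of the $s$ pairs $(i,j)$, select a private neighbour $y_{ij}\in A_j$ of $x_i$; these $s$ vertices are necessarily distinct.
Consider the event that each $y_{ij}$ has colour $i$, and all other neighbours in $A$ of entries of $x$ are uncoloured. This event implies that $x\in C_1\times\cdots\times C_k$, and its probability is at least
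$$q^s\left(1-\frac1{2D}\right)^{sD}\ge (q/2)^s,$$
by Bernoulli's inequality. There are at least $d^s$ selections, and different selections give disjoint events. Hence $x$ is a stable transversal of $(C_1,\ldots,C_k)$ with probability at least
$(dq/2)^s=(d/(4kD))^s$. By linearity of expectation, some colouring satisfies the second bullet. This proves \ref{sample}.~\bbox

\section{Proving the main theorem}

Now we combine the two lemmas.

\begin{thm}\label{rainbow}
Given an ordered tree $T$ and $c>0$, there are an integer $K\ge1$ and $\sigma>0$ such that the following holds for all sufficiently large $n$.
If $G$ has no anticomplete pair with both sets of size at least $n^{1-c}$, then every blockade in $G$ of length $K$ and weight at least $n^{-\sigma}$ has a rainbow copy of $T$.
\end{thm}
\Proof
We fix $c$ and use induction on $|T|$. If $|T|=1$, take $K=\sigma=1$. Otherwise let $v$ be a leaf of $T$, with neighbour $u$, and let $k,\tau$ be the values of $K,\sigma$ for $T\setminus v$.
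Put $s=k(k+1)$ and $\phi=\tau/(2s+1)$.

Call a real number $a$ {\em good} if the statement for $T$ is true when restricted to blockades with at most $n^a$ edges between any two blocks. (Here $K$, $\sigma$ and the lower bound on $n$ may depend on $a$.)
We must show that $2$ is good. Since $\phi>0$ does not depend on $a$, this follows from the two claims below.

\bigskip
\noindent(1) {\em Every $a<0$ is good.}

\bigskip
\noindent
Take $K=2$ and $\sigma=c$. The two blocks would have size at least $n^{1-c}$, and at most $n^a<1$ edges between them. So there is no such blockade. This proves (1).

\bigskip
\noindent(2) {\em If $a-\phi$ is good, then $a$ is good.}

\bigskip
\noindent
Let $m,\sigma'$ be the values of $K,\sigma$ for $a-\phi$. Take $K,\gamma$ from \ref{dichotomy} applied to $k,m$, and choose $\sigma$ with $0<\sigma<\min(\sigma',\phi)$. Let $n$ be large in terms of these constants, and put
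$$d=n^{a-1-\phi},\qquad D=n^{a-1+\phi}.$$
Consider a blockade of length $K$ and weight at least $n^{-\sigma}$, with at most $n^a$ edges between any two blocks. For each ordered pair of distinct blocks, at most $n^a/D=n^{1-\phi}$ vertices of the first
have more than $D$ neighbours in the second. Delete all such vertices from their blocks. The weight is still at least $n^{-\sigma}-K^2n^{-\phi}\ge n^{-\sigma}/2$. Now apply \ref{dichotomy}.

Its second outcome gives a minor of length $m$ and weight at least $\gamma n^{-\sigma}/2\ge n^{-\sigma'}$, with at most $dn=n^{a-\phi}$ edges between any two blocks.
This has a rainbow copy of $T$, by the choice of $m,\sigma'$.

Its first outcome gives a minor $(A_0,B_1,A_1,\ldots,B_k,A_k)$ to which we can apply \ref{sample}, with $w=\gamma n^{-\sigma}/2$. Since $\sigma+2s\phi<\tau$, the resulting blockade $(C_1,\ldots,C_k)$ has weight at least
$$\frac{\gamma}{2(4k)^{s}}\,n^{-\sigma-2s\phi}\ge n^{-\tau}.$$
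So it has a rainbow copy of $T\setminus v$, which we identify with $T\setminus v$. Let $j=0$ if $v$ is the first vertex of $T$, and otherwise let $C_j$ be the block containing the vertex that immediately precedes $v$ in $T$.
As the copy is rainbow, all of $A_j$ lies in the position required for $v$. Let $u\in C_i$. By \ref{sample}, $u$ has a neighbour in $A_j$ with no neighbour in $\bigcup_{h\ne i}C_h$, and this union contains all the other vertices of the copy.
Adding this neighbour of $u$ gives a rainbow copy of $T$ in the original blockade. This proves (2), and hence \ref{rainbow}.~\bbox

It remains to pass from stable sets to a blockade.

\bigskip
\noindent{\bf Proof of \ref{count}.\ \ }
We may assume that $T$ is a tree: if it is not, add a new last vertex with exactly one neighbour in each component, and note that a $T$-free graph has no copy of the resulting tree.
Take $K,\sigma$ from \ref{rainbow}, and let $\rho=\sigma/(2K+2)$.
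Let $n$ be large, and let $G$ be $T$-free with at least $n^{K-\rho}$ stable $K$-sets. Partition $V(G)$ into at most $2n^{2\rho}$ intervals, each of size at most $n^{1-2\rho}+1$.
At most $n^{K-2\rho}\le n^{K-\rho}/2$ of the $K$-sets have two vertices in the same interval, so at least $n^{K-\rho}/2$ stable $K$-sets meet $K$ different intervals.
Hence some $K$ intervals form a blockade of weight at least
$$\frac{n^{-\rho}/2}{(2n^{2\rho})^K}=2^{-K-1}n^{-(2K+1)\rho}\ge n^{-\sigma}.$$
Since $G$ is $T$-free, \ref{rainbow} gives the required anticomplete pair. This proves \ref{count}, and with it \ref{sparse} and \ref{main}.~\bbox

\section{Conclusion}

In the proof of \ref{rainbow}, the absence of anticomplete pairs is used directly only in claim (1). If we assume instead that there are no $r$ pairwise anticomplete sets of size at least $n^{1-c}$,
and take $K=r$ in that claim, the rest of the argument is unchanged. This gives:

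\begin{thm}\label{many}
Given an ordered forest $T$, an integer $r\ge2$ and $c>0$, there are an integer $K\ge1$ and $\rho>0$ such that the following holds for all sufficiently large $n$.
If an $n$-vertex $T$-free ordered graph has at least $n^{K-\rho}$ stable sets of size $K$, then it has $r$ pairwise anticomplete sets, each of size at least $n^{1-c}$.
\end{thm}

For certain four-vertex ordered trees $T$ and every $\eps>0$, Pach and Tomon~\cite{pt2} constructed large $T$-free ordered graphs with maximum degree at most $\eps n$ and with no anticomplete pair of sets larger than
$n^{1-\delta}$, where $\delta>0$ depends only on $\eps$. So for these trees the number $K$ in \ref{count} must tend to infinity as $c\to0$.
Our value of $K$ is enormous, because \ref{ramsey} is applied repeatedly, and we claim no improvement on the constants of~\cite{pure6}. How fast must $K$ really grow?

\end{document}
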